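# One paraboloid suffices: a short proof of the Bramati–Brandolini–Monguzzi discrepancy bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bramati, Brandolini and Monguzzi proved a lower bound of order $N^{1-(d+1)/(d^2+d-1)}$ for the mean square discrepancy of sets with anisotropic Fourier decay. Their proof, like its planar predecessors, applies the Cassels–Montgomery lemma to many rotated slabs and estimates the overlaps. We replace the whole family by one set of frequencies, a thickened paraboloid. The resulting proof uses only Parseval's identity, the diagonal terms of a sum of squares, and a count of the integers in an interval. We also give a short proof of the matching upper bound, for every $N$ and under weaker hypotheses.

## 1. Introduction

Let $d\ge2$, and put
$$\nu=d^2+d-1,\qquad \gamma=1-\frac{d+1}{\nu}=2-\frac{d(d+2)}{\nu}.$$
Write $e(s)=e^{2\pi is}$, and $x=(x',x_d)$ for $x\in\mathbb R^d$. Constants implied by $\lesssim$ depend only on $d$ and the data in the hypotheses, never on $N$ or the points.

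Let $\Omega\subseteq[-\frac12,\frac12)^d$ be measurable, and let $f_t$ be the $\mathbb Z^d$-periodization of $\chi_{t\Omega}$. The discrepancy of $z_1,\dots,z_N\in\mathbb T^d$ (repetitions allowed) is
$$D_N(x,t)=\sum_{j=1}^N f_t(z_j+x)-Nt^d|\Omega|,\qquad x\in\mathbb T^d,\quad 0<t\le1 .$$
The main theorem of Bramati, Brandolini and Monguzzi is the following. They state it for sufficiently large $N$.

**Theorem 1** ([BBM, Theorem 1.2]). *Suppose there are $\kappa,\beta>0$ and a unit vector $v$ such that, for all sufficiently large $T$ and all unit vectors $\Theta$,*
$$\frac1T\int_T^{2T}|\widehat{\chi_\Omega}(\rho\Theta)|^2\,d\rho\ \ge\ \begin{cases}\kappa\,T^{-d-1},&|\Theta\cdot v|\le\beta,\\ \kappa\,T^{-d-2},&|\Theta\cdot v|>\beta.\end{cases}\tag{H}$$
*Then, for every $N\ge1$ and all $z_1,\dots,z_N\in\mathbb T^d$,*
$$E:=\int_0^1\!\int_{\mathbb T^d}|D_N(x,t)|^2\,dx\,dt\ \gtrsim\ N^{\gamma}.$$

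### Previous proofs

In the plane $\gamma=2/5$. Brandolini and Travaglini [BT] proved the bound $N^{2/5}$ for non-polygonal convex bodies with piecewise $C^2$ boundary. Bilyk and Mastrianni [BM] adapted their argument to squares rotated through an interval of angles, and Beretti [Ber, §7] put it in a general planar form. The extension to all dimensions is due to [BBM], and I know of no other proof of it.

These proofs share one method. It starts from the Cassels–Montgomery lemma, which bounds from below a sum of squared exponential sums over the lattice points of a symmetric convex body. One flat slab gives too weak a bound, so the lemma is applied to a growing family of rotated slabs. In [BBM] this requires a maximal separated net in a spherical cap, packing and covering estimates for its size, and a further packing estimate for the number of slabs containing a given frequency.

### What is new

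The new idea is to **bend one slab instead of rotating many**. We use the lattice points in a thickened, shallow paraboloid. Because it is shallow, its long chords point in the directions where (H) is strong. Because it is curved, each long chord occurs few times. This removes the rotations, the net, the spherical estimates and the Cassels–Montgomery lemma for convex bodies. No averaging over a family of frequency sets takes their place. Section 2 is the entire proof.

The Fourier expansion and the two scales $X,Y$ are those of [BBM]. Keeping the diagonal in (3) below is the classical positivity idea of Cassels [C] and Montgomery [M]. That a parabola has few repeated differences is familiar from the Erdős–Turán construction of Sidon sets [ET].

Section 3 is a supplement, not needed for Theorem 1. It proves the matching upper bounds [BBM, Theorems 1.4 and 1.5] for all $N$ rather than along a subsequence. It also gives the sharp upper bound for the "barrel" of [BBM]. There that bound required an average over rotations or, for a specially tilted planar barrel, an extra factor $\log N$ [BBM, Propositions 3.7 and 3.9].

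## 2. Proof of Theorem 1

**Fourier expansion.** Put $S(m)=\sum_{j}e(m\cdot z_j)$ for $m\in\mathbb Z^d$. The function $D_N(\cdot,t)$ has mean zero, and its other Fourier coefficients are $S(m)\,t^d\,\widehat{\chi_\Omega}(tm)$. By Parseval's identity,
$$E=\sum_{m\ne0}w(m)|S(m)|^2,\qquad w(m)=\int_0^1t^{2d}\,|\widehat{\chi_\Omega}(tm)|^2\,dt.\tag{1}$$
Keep only $t\ge\frac12$ and apply (H) with $T=|m|/2$. This gives a constant $R\ge1$ such that, for $|m|>R$,
$$w(m)\gtrsim|m|^{-d-2}\ \text{ always},\qquad w(m)\gtrsim|m|^{-d-1}\ \text{ if }|v\cdot m|\le\beta|m|.\tag{2}$$
We may decrease $\beta$ in (2), so assume $\beta\le\frac12$. Relabel the coordinates so that $|v_d|$ is largest, and put $u=v/v_d$. Then $u_d=1$, all $|u_i|\le1$, and $|v\cdot m|\le|u\cdot m|$.

**The paraboloid.** Let $K$ be the number of $m\in\mathbb Z^d$ with $|m|\le R$. Set
$$q=\big\lceil(2KN)^{1/\nu}\big\rceil,\qquad X=q^{d+1},\qquad Y=q^d,\qquad \varepsilon=\frac{\beta}{4d},$$
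and define
$$A=\Big\{a\in\{1,\dots,X\}^{d-1}\times\mathbb Z\ :\ 0\le u\cdot a+\frac{\varepsilon}{X}|a'|^2<Y\Big\}.$$
Each $a'$ admits exactly $Y$ values of $a_d$, so $|A|=X^{d-1}Y=q^\nu\ge2KN$.

Let $r(m)=\#\{b\in A: b+m\in A\}$. Expanding the squares, and then keeping only the terms $j=k$, gives
$$\sum_m r(m)|S(m)|^2=\sum_{a,b\in A}|S(a-b)|^2=\sum_{j,k=1}^N\Big|\sum_{a\in A}e\big(a\cdot(z_j-z_k)\big)\Big|^2\ \ge\ N|A|^2.\tag{3}$$

**Claim.** *If $|m|>R$, then $r(m)\lesssim|A|\,Y^{d+2}\,w(m)$.*

*Proof.* If $|m|\le2Y/\beta$, this follows from $r(m)\le|A|$ and the first bound in (2).

Now let $|m|>2Y/\beta$ and $r(m)>0$. Choose $i<d$ with $\mu:=|m_i|$ largest, and note that $\mu\le X$. If $b$ and $b+m$ both lie in $A$, subtracting their defining inequalities gives
$$\Big|\,u\cdot m+\frac{\varepsilon}{X}\,m'\cdot(2b'+m')\Big|<Y.\tag{4}$$
The coordinates of $2b'+m'$ lie in $[0,2X]$. Hence
$$|u\cdot m|\le Y+2d\varepsilon\mu\le\beta|m|,$$
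so the second bound in (2) applies to $m$. Also $|m|\le d\mu+|m_d|\le 2d\mu+|u\cdot m|\le2d\mu+\frac12|m|$, and therefore
$$|m|\le4d\mu\le4dX.\tag{5}$$

We now count the possible $b$. Fix the $d-2$ coordinates of $b'$ other than $b_i$. The expression in (4) is affine in $b_i$ with slope $\pm2\varepsilon\mu/X$. So $b_i$ lies in an interval of length $XY/(\varepsilon\mu)\ge1$, which contains at most $2XY/(\varepsilon\mu)$ integers. Given $b'$, there are at most $Y$ choices of $b_d$. Thus
$$r(m)\le X^{d-2}\cdot\frac{2XY}{\varepsilon\mu}\cdot Y=|A|\,\frac{2Y}{\varepsilon\mu}.$$
By (5), the identity $X^d=Y^{d+1}$, and (2),
$$\frac{Y}{\mu}\lesssim\frac{Y}{|m|}\lesssim\frac{YX^d}{|m|^{d+1}}=\frac{Y^{d+2}}{|m|^{d+1}}\lesssim Y^{d+2}w(m).$$
This proves the claim. $\square$

**Conclusion.** Divide (3) by $|A|$. For $|m|\le R$ use $r(m)\le|A|$ and $|S(m)|\le N$. For $|m|>R$ use the claim and (1). For some constant $C$ we obtain
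$$2KN^2\ \le\ N|A|\ \le\ KN^2+C\,Y^{d+2}E .$$
Since $Y=q^d\lesssim N^{d/\nu}$, it follows that
$$E\gtrsim N^2Y^{-d-2}\gtrsim N^{2-d(d+2)/\nu}=N^\gamma.\qquad\blacksquare$$

## 3. Supplement: the matching upper bound

For any weight $w\ge0$ on $\mathbb Z^d\setminus\{0\}$, write $E_w=\sum_{m\ne0}w(m)|S(m)|^2$.

**Theorem 2.** *Suppose that*

* **(a)** $\sum_{m\ne0}w(m)\,|e(m\cdot h)-1|^2\lesssim|h|$ *for all $h\in\mathbb R^d$;*
* **(b)** *for some primitive vector $p\in\mathbb Z^d$, we have $w(kp)\lesssim|k|^{-d-2}$ for all integers $k\ne0$.*

*Then for every $N\ge1$ there are $N$ points of $\mathbb T^d$ with $E_w\lesssim N^\gamma$.*

We take the anisotropic grid of [BBM] and perturb it randomly within its layers. This is a form of jittered sampling, a standard tool going back to Beck [Bec]. As in [Ber], we reach every $N$ by taking unions.

*Proof.* First let $N=q^\nu$ with $q$ a positive integer, and put $X=q^{d+1}$ and $Y=q^d$. Since $p$ is primitive, there is $M\in GL_d(\mathbb Z)$ with $Mp=(0,\dots,0,1)$.

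Cut each layer $[0,1)^{d-1}\times\{l/Y\}$, $l=0,\dots,Y-1$, into $X^{d-1}$ cubes of dimension $d-1$ and side $1/X$. This gives $N$ cubes. Choose $y_j$ uniformly in the $j$th cube, independently, and put $z_j=M^{\mathsf T}y_j$, read modulo $\mathbb Z^d$.

With $n=Mm$, the mean of $S(m)$ is
$$\mathbb E\,S(m)=\frac NY\sum_{l=0}^{Y-1}e(n_dl/Y)\int_{[0,1)^{d-1}}e(n'\cdot y')\,dy'.$$
This equals $N$ if $m$ is an integer multiple of $Yp$, and $0$ otherwise. If $\tilde z_j$ is an independent copy of $z_j$, then $|z_j-\tilde z_j|\lesssim1/X$, and independence gives
$$\mathbb E|S(m)|^2=|\mathbb E\,S(m)|^2+\frac12\sum_{j=1}^N\mathbb E\,\big|e\big(m\cdot(z_j-\tilde z_j)\big)-1\big|^2 .$$
Multiply by $w(m)$ and sum over $m\neq0$. Using (b) for the first term and (a) for the second,
$$\mathbb E\,E_w\lesssim N^2Y^{-d-2}+N/X=2N^\gamma .$$
So some choice of the points has $E_w\lesssim N^\gamma$.

For general $N$, write $N=\sum_{k=0}^{L}c_k2^{k\nu}$ in base $2^\nu$, with $c_L\ne0$. For each $k$, take $c_k$ copies of the configuration just found with $q=2^k$. The sums $S$ add, and $E_w^{1/2}$ is a weighted $\ell^2$ norm of $S$. Since $\gamma>0$, the triangle inequality gives
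$$E_w^{1/2}\lesssim\sum_{k\le L}2^{k\nu\gamma/2}\lesssim N^{\gamma/2}.\qquad\blacksquare$$

**Theorems 1.4 and 1.5 of [BBM] follow.** By Parseval's identity, those theorems bound $E_w$ for
$$w(m)=|\widehat{\chi_\Omega}(m)|^2\qquad\text{and}\qquad w(m)=\int_U|\widehat{\chi_{\sigma\Omega}}(m)|^2\,d\sigma$$
respectively, where $U$ is a neighbourhood of the identity in $SO(d)$. Their hypotheses give $w(m)\lesssim|m|^{-d-1}$ for all $m\ne0$, and $w(m)\lesssim|m|^{-d-2}$ in a cone $|v\cdot m|>\beta_2|m|$. Here $\beta_2<1$, as the proof in [BBM] also assumes. This nonempty open cone contains a primitive vector, so (b) holds. Condition (a) follows from
$$\sum_{m\ne0}|m|^{-d-1}\min\big(1,|m|^2|h|^2\big)\lesssim|h|,$$
which is seen by splitting the sum at $|m|=1/|h|$.

**The barrel.** Let $0<\alpha<1$ and $0<\tau<\sqrt{1-\alpha^2}$. The barrel is the convex body
$$\mathcal B=\{(x',s):|s|\le\tau,\ |x'|\le g(s)\},\qquad g(s)=\sqrt{1-s^2}-\alpha .$$
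Its flat ends violate the pointwise bound $|\widehat{\chi_{\mathcal B}}(\xi)|^2\lesssim|\xi|^{-d-1}$, but Theorem 2 does not need that bound.

**Corollary 3.** *Let $\Omega\subseteq[-\frac12,\frac12)^d$ be any fixed rotated and dilated copy of $\mathcal B$. For every $N\ge 1$ there are $N$ points with*
$$\int_{\mathbb T^d}|D_N(x,1)|^2\,dx+\int_0^1\!\int_{\mathbb T^d}|D_N(x,t)|^2\,dx\,dt\lesssim N^\gamma .$$

*Proof.* Put $w_t=|\widehat{\chi_{t\Omega}}|^2$. We verify (a) and (b) for $w_t$, uniformly in $0<t\le1$ and with a single $p$. Theorem 2 then applies to $w=w_1+\int_0^1w_t\,dt$.

Since $f_t$ takes only the values $0$ and $1$, the sum in (a) equals
$$\int_{\mathbb T^d}|f_t(x+h)-f_t(x)|^2\,dx\le|t\Omega\,\triangle\,(t\Omega-h)|\lesssim|h|.$$
The last step holds because $t\Omega$ is convex and lies in the unit cube, so each line parallel to $h$ meets the symmetric difference in length at most $2|h|$.

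For (b), let $B$ be the unit ball of $\mathbb R^{d-1}$. The classical Bessel asymptotics [SW, Ch. IV] give
$$\widehat{\chi_B}(\eta)=\pi^{-1}|\eta|^{-d/2}\cos\big(2\pi|\eta|-\tfrac{d\pi}4\big)+O(|\eta|^{-d/2-1}),\qquad|\eta|\to\infty .$$
Fix $\xi$ in the nonempty open cone defined by $\xi'\ne0$ and $|\xi_d|>|\xi'|\max_{[-\tau,\tau]}|g'|$. Insert the asymptotics into
$$\widehat{\chi_{\mathcal B}}(\rho\xi)=\int_{-\tau}^{\tau}e(-\rho\xi_ds)\,g(s)^{d-1}\,\widehat{\chi_B}\big(\rho g(s)\xi'\big)\,ds .$$
The function $g$ is smooth and positive on $[-\tau,\tau]$, and the two phases $-\xi_ds\pm|\xi'|g(s)$ have no critical point there. One integration by parts therefore gives $|\widehat{\chi_{\mathcal B}}(\rho\xi)|\le C_\xi\,\rho^{-d/2-1}$ for large $\rho$.

Every rotated copy of this cone contains a primitive vector. So there is a primitive $p$ with $|\widehat{\chi_\Omega}(\rho p)|^2\lesssim|\rho|^{-d-2}$ for large $\rho$. This extends to all real $\rho\ne0$, since $|\widehat{\chi_\Omega}|$ is bounded and even. Finally,
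$$w_t(kp)=t^{2d}|\widehat{\chi_\Omega}(tkp)|^2\lesssim t^{d-2}|k|^{-d-2}\le|k|^{-d-2}.\qquad\blacksquare$$

By [BBM, Theorem 3.1] the barrel satisfies (H), and hence so do its rotated and dilated copies. Together with Theorem 1 and Corollary 3, this shows that the optimal value of $E$ for the barrel has order exactly $N^\gamma$, for all $N$, in every dimension $d\ge2$ and every orientation. This last observation is the only place where a result of [BBM] is used.
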